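\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\M}{\mathcal{M}}
\newcommand{\po}{\hat o}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\harm}{\texttt{Harmonic}}
\newcommand{\boost}{\texttt{Boost}}
\newcommand{\ballot}{\texttt{Ballot}}
\newcommand{\tri}{\texttt{Triangle}}
\newcommand{\RD}{\texttt{RD}}

\title{The Power and Limits of Predictions in\\ Strategic Facility Location on General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

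\begin{document}
\maketitle

\begin{abstract}
We study strategic single-facility location in a general metric space when the designer has a prediction $\po$ of the optimal location. Chen, Gravin and Im showed that the Price of Anarchy (PoA) of their \harm\ mechanism is $1+\eps$ for a correct prediction (consistency) and $O(1/\eps^3)$ for an arbitrary one (robustness). Their result needs a continuous metric and knowledge of the agents' average distance to $\po$. They asked whether the analysis is tight and whether this knowledge is necessary.

We answer both questions. The robustness of \harm\ is $4/\eps+\Theta(1)$. A simpler mechanism, which receives only $\po$, is $(1+\eps)$-consistent and $(2+4/\eps)$-robust in \emph{every} metric space, and it always has a pure equilibrium. The order $1/\eps$ is optimal for lotteries that weight reports by their distance to $\po$. If each agent also submits one number, the trade-off disappears: we obtain consistency $1+\eps$ with robustness $2+2\eps$.

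We then show that such guarantees cannot be obtained \emph{truthfully}. There is an absolute constant $\eps_0>0$ such that no randomized strategyproof mechanism that receives only $\po$ is $(1+\eps_0)$-consistent with finite robustness in all metrics, or even in all continuous metrics. Predictions do still help truthful mechanisms: we give one that is $3/2$-consistent and $3$-robust in every metric space.
\end{abstract}

\section{Introduction}

Facility location is the standard test case for mechanism design without money~\cite{PT13}. Each of $n$ agents has a private location in a metric space $\M$ and wants a public facility to be close to her. The planner wants to minimize the sum of the distances, but sees only what the agents choose to report.

Agrawal et al.~\cite{ABGOT22} proposed to give the planner a prediction $\po$ of the optimal location. A good mechanism is then nearly optimal when $\po$ is correct (consistency) and loses a bounded factor when $\po$ is wrong (robustness). They achieved this in the Euclidean plane.

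Chen, Gravin and Im~\cite{CGI24} took the problem to general metrics. Their \harm\ mechanism opens a reported point $y_i$ with probability proportional to $1/(d(y_i,\po)+\Delta)$. It is not truthful, so its guarantees concern pure Nash equilibria. Suppose that the metric is continuous and that $\Delta$ is $c$ times the average distance from the \emph{true} locations to $\po$. They proved that \harm\ is then $(1+2c)$-consistent and $O(1+1/c^3)$-robust, and $O(1+1/c^2)$-robust in strictly convex spaces. To our knowledge these are the best bounds to date. They left open whether the bounds are tight and whether $\Delta$ can be dispensed with. Behind both problems lies a broader question.

\begin{quote}\centering
\emph{What must be given up for near-optimal consistency in general metric spaces?}
\end{quote}

\subsection{Challenges}

\noindent\textbf{Intermediate reports.}
Under \harm, an agent may report an interior point of a shortest path to $\po$. In a general metric, such a point can be farther from the other agents than both ends of the path. These reports are the main difficulty in the analysis of~\cite{CGI24}.

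\smallskip\noindent\textbf{The unknown scale.}
The right value of $\Delta$ depends on private information. Estimating it from the reports would give the agents a new way to manipulate. Setting $\Delta=0$ gives unbounded PoA already on circles~\cite{CGI24}.

\smallskip\noindent\textbf{Truthful mechanisms.}
Random Dictatorship (\RD), which opens a uniformly random report, is a truthful $2$-approximation~\cite{AFPT09}. In voting, truthfulness and unanimity force a random dictatorship~\cite{Gib77,Hyl80}. This fails in metric spaces~\cite{Meir19}. The obstacle to a lower bound is that every type of an agent is also a possible outcome. By opening an agent's own location with a small probability, a mechanism can in effect pay her.

\subsection{Our Contributions}

We introduce a mechanism called \boost. It draws one report at random, giving weight $1+1/c$ to reports equal to $\po$ and weight $1$ to all others. An agent thus chooses between nominating her own location and casting a heavier vote for the prediction. No other report is useful, and the rule contains no unit of length.

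\smallskip\noindent\textbf{Results.}
Table~\ref{tab} lists the upper bounds. First, \boost\ has a pure equilibrium in every metric space, and it is $(1+2c)$-consistent and $(2+2/c)$-robust (Theorems~\ref{thm:exist}, \ref{thm:cons} and~\ref{thm:boost}). \harm\ itself is $(10+2/c)$-robust (Theorem~\ref{thm:harm}). The first robustness bound is exact, and the second is tight up to an additive constant (Theorem~\ref{thm:tight}). No other weight function improves the order of the trade-off in all metrics (Theorem~\ref{thm:weights}).

\begin{table}[t]
\centering
\begin{tabular}{lccccc}
\toprule
Mechanism & Consistency & Robustness & Metric & Needs $\Delta$ & Truthful\\
\midrule
\harm~\cite{CGI24} & $1+\eps$ & $O(1/\eps^3)$ & continuous & yes & no\\
\midrule
\harm & $1+\eps$ & $10+4/\eps$ & continuous & yes & no\\
\boost & $1+\eps$ & $2+4/\eps$ & any & no & no\\
\ballot & $1+\eps$ & $2+2\eps$ & any & no & no\\
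\tri & $3/2$ & $3$ & any & no & yes\\
\bottomrule
\end{tabular}
\caption{Guarantees for $0<\eps\le1$, with $c=\eps/2$. In \ballot, each of $n\ge3$ agents submits a location and one number. In the other mechanisms she submits only a location.}
\label{tab}
\end{table}

Second, one more number per agent removes the trade-off. Our \ballot\ mechanism is $(1+\eps)$-consistent and essentially keeps the worst-case ratio $2$ of \RD\ (Theorem~\ref{thm:ballot}).

Third, we prove that truthfulness does have to be given up. On a certain finite metric space, and on a continuous extension of it, every truthful mechanism with finite robustness has consistency bounded away from $1$ (Theorem~\ref{thm:impossible}). The mechanism may be randomized, may treat agents differently, and may open any point of the space. The gap does not depend on $n$ or on the robustness, but we do not compute it. On the positive side, the truthful mechanism \tri\ has consistency $3/2$ (Theorem~\ref{thm:tri}).

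\subsection{Other Related Work}

In Euclidean spaces, the results of~\cite{ABGOT22} have been extended to higher dimensions~\cite{GJ25} and to randomized mechanisms~\cite{BGS24,Bar26}. In general metrics, deterministic truthful mechanisms lose a factor $\Omega(n)$~\cite{SV02}. Randomized ones on graphs, without predictions, are studied in~\cite{AFPT09,Meir19,RD26}. Gruszecki and Anshelevich~\cite{GA26} bound the PoA in general metrics when only some agents can lie.

We borrow several ideas. The consistency proof for \boost\ follows the one for \harm\ in~\cite{CGI24}. \tri\ is Meir's three-agent Proportional Distance rule~\cite{Meir19}, with $\po$ as a phantom agent in the manner of~\cite{ABGOT22}. \ballot\ adapts the unraveling technique of Abreu and Matsushima~\cite{AM92}. It elicits locations by combining an insensitive rule with a small strict incentive, as Nissim et al.~\cite{NST12} do. The theory of virtual implementation~\cite{AS91,AM92} shows that very general objectives become attainable when agents report the entire preference profile. In \ballot, a single extra number suffices.

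\subsection{Roadmap}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:eq} describes the equilibria of \boost\ and \harm. Section~\ref{sec:poa} contains the PoA bounds, and Section~\ref{sec:truthful} treats truthful mechanisms. Section~\ref{sec:concl} lists what remains open. One routine verification is left to the appendix.

\section{Preliminaries}\label{sec:prelim}

Agent $i\in[n]$ has a private location $\ell_i$ in a metric space $(\M,d)$ and reports $y_i\in\M$. A mechanism maps $\y=(y_1,\dots,y_n)$ and $\po$ to a random facility $f\in\M$. Agent $i$ minimizes $\cost_i=\E[d(\ell_i,f)]$. The social cost of a point $z$ is $\SC(z)=\sum_i d(\ell_i,z)$. We let $o$ be a minimizer and put $\opt=\SC(o)$. Throughout,
\[
t_i=d(\ell_i,\po),\quad r_i=d(\ell_i,o),\quad d_{ij}=d(\ell_i,\ell_j),\quad R=d(o,\po),\quad a=\frac{\SC(\po)}n,\quad \bar r=\frac{\opt}{n}.
\]
For $A\subseteq[n]$ we write $t(A)=\sum_{i\in A}t_i$ and $r(A)=\sum_{i\in A}r_i$. The triangle inequality gives
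\begin{equation}\label{eq:basic}
\E[\SC(f)]\le\opt+n\,\E[d(f,o)].
\end{equation}
A metric is \emph{continuous} if every two points are joined by a shortest path.

\paragraph{Consistency and Robustness.}
A mechanism is \emph{truthful} (strategyproof) if the report $\ell_i$ minimizes $\cost_i$ whatever the others report. We evaluate truthful mechanisms at the true profile, and other mechanisms at their worst Pure Nash Equilibrium (PNE), which we require to exist. A mechanism is \emph{$\alpha$-consistent} if $\E[\SC(f)]\le\alpha\cdot\opt$ whenever $\po$ is optimal. It is \emph{$\beta$-robust} if $\E[\SC(f)]\le\beta\cdot\opt$ for every $\po$. The prediction is \emph{$\gamma$-accurate} if $\SC(\po)\le\gamma\cdot\opt$.

\paragraph{Weighted Lotteries.}
A \emph{weighted lottery} opens $y_i$ with probability proportional to $w(d(y_i,\po))$, for a positive function $w$. The mechanism $\harm(\Delta)$ has $w(x)=1/(x+\Delta)$. Our mechanism depends only on a number $c>0$, which the designer chooses freely.

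\begin{algorithm}[h]
\caption{$\boost(c)$}
\KwData{Reports $y_1,\dots,y_n$ and prediction $\po$}
Let $w_i=1+1/c$ if $y_i=\po$, and $w_i=1$ otherwise\;
Open $y_i$ with probability $w_i/\sum_j w_j$\;
\end{algorithm}

\section{Strategies and Equilibria in Weighted Lotteries}\label{sec:eq}

One test identifies the equilibria of every weighted lottery.

\begin{claim}\label{cl:br}
Fix a profile $\y$, and let $\cost_i$ be the cost of agent $i$ at $\y$. Then $y_i$ is a best response if and only if it maximizes $\phi_i(y)=w(d(y,\po))\cdot(\cost_i-d(\ell_i,y))$ over $y\in\M$.
\end{claim}
\begin{proof}
By the definition of $\cost_i$, we have $\sum_j\phi_i(y_j)=0$. Hence a deviation to $y$ changes her cost by $(\phi_i(y_i)-\phi_i(y))/D'$, where $D'>0$ is the new total weight.
\end{proof}

For \harm, this recovers the following description from~\cite{CGI24}.

\begin{claim}\label{cl:harm}
In $\harm(\Delta)$, if $\cost_i<t_i+\Delta$, then $\ell_i$ is the only maximizer of $\phi_i$. Otherwise $\po$ is a maximizer. In both cases every maximizer $y$ satisfies $d(\ell_i,y)+d(y,\po)=t_i$.
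\end{claim}
\begin{proof}
If $y\ne\ell_i$ and $d(y,\po)\ge t_i$, then $\phi_i(y)<\phi_i(\ell_i)$. If $x=d(y,\po)\le t_i$, then $\phi_i(y)\le1+\frac{\cost_i-t_i-\Delta}{x+\Delta}$, with equality exactly when $d(\ell_i,y)=t_i-x$. This bound is strictly increasing in $x$ in the first case and nonincreasing in the second.
\end{proof}

In \boost, the additive threshold $t_i+\Delta$ becomes a multiplicative one.

\begin{claim}\label{cl:boost}
A profile is a PNE of $\boost(c)$ if and only if the agents split into sets $S$ and $T$ such that
\begin{itemize}
\item every $i\in S$ reports $\po$ and has $\cost_i\ge(1+c)t_i$;
\item every $i\in T$ reports $\ell_i\ne\po$ and has $\cost_i\le(1+c)t_i$.
\end{itemize}
Whenever the reports have this form, the total weight is $D=n+|S|/c$, and every agent $i$ satisfies
\begin{equation}\label{eq:identity}
D\cdot\bigl(\cost_i-(1+c)t_i\bigr)=\sum_{j\in T}d_{ij}-(1+c)\,n\,t_i .
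\end{equation}
\end{claim}
\begin{proof}
If $\ell_i=\po$, then $\po$ is the only maximizer of $\phi_i$. Otherwise $\ell_i$ is the only maximizer outside $\po$. It remains to compare $\phi_i(\ell_i)=\cost_i$ with $\phi_i(\po)=(1+1/c)(\cost_i-t_i)$, which gives the threshold. Equation~\eqref{eq:identity} follows from $D\cdot\cost_i=(1+1/c)|S|t_i+\sum_{j\in T}d_{ij}$.
\end{proof}

\begin{theorem}\label{thm:exist}
$\boost(c)$ has a PNE on every instance in every metric space.
\end{theorem}
\begin{proof}
Among the sets $T\subseteq\{i:\ell_i\ne\po\}$, choose one that minimizes
\[
\Phi(T)=\sum_{\{i,j\}\subseteq T}d_{ij}-(1+c)\,n\,t(T).
\]
Let the agents in $T$ report truthfully and the others report $\po$. For $\ell_i\ne\po$, the right side of~\eqref{eq:identity} equals $\Phi(T\cup\{i\})-\Phi(T\setminus\{i\})$. It is therefore nonpositive for $i\in T$ and nonnegative for $i\notin T$. Agents at $\po$ satisfy the condition of Claim~\ref{cl:boost} trivially.
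\end{proof}

\section{Price of Anarchy}\label{sec:poa}

\subsection{Consistency}

For a $\gamma$-accurate prediction and $\Delta=ca$, every PNE of $\harm(\Delta)$ in a continuous metric costs at most $\gamma(1+2c)\opt$ \cite[Theorem~4.1]{CGI24}. \boost\ achieves the same bound without knowing $a$.

\begin{theorem}\label{thm:cons}
If $\po$ is $\gamma$-accurate, then every PNE of $\boost(c)$ has $\E[\SC(f)]\le\gamma(1+2c)\opt$.
\end{theorem}
\begin{proof}
For $i\in T$ we have $\cost_i-t_i\le ct_i$. For $i\in S$ we have $\cost_i-t_i\le\E[d(f,\po)]=t(T)/D$. Since $|S|/D\le c$, summing gives $\E[\SC(f)]\le\SC(\po)+2c\,t(T)\le(1+2c)\SC(\po)$.
\end{proof}

\subsection{Robustness}

\subsubsection{Robustness of Boost}

\begin{theorem}\label{thm:boost}
$\boost(c)$ is $(2+2/c)$-robust in every metric space.
\end{theorem}
\begin{proof}
In a PNE, equation~\eqref{eq:identity} gives $(1+c)nt_i\le\sum_{j\in T}(r_i+r_j)$ for every $i\in S$. Summing over $S$ yields $(1+c)\,t(S)\le\opt$. As $R\le r_i+t_i$, we get $|S|R\le r(S)+\opt/(1+c)$. Since $D\ge n$,
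\[
n\,\E[d(f,o)]\le(1+1/c)|S|R+r(T)\le(1+1/c)\opt+\opt/c .
\]
The theorem follows from~\eqref{eq:basic}.
\end{proof}

\subsubsection{Robustness of Harmonic}

\begin{theorem}\label{thm:harm}
If $\Delta=ca>0$, then $\harm(\Delta)$ is $(10+2/c)$-robust in every continuous metric space.
\end{theorem}

Fix a PNE, write $d_j=d(y_j,\po)$, and call $j$ a \emph{liar} if $y_j\ne\ell_j$. We show that, for a poor prediction, no liar is much closer to $o$ than to $\po$. The proof uses the equilibrium condition of one extremal liar, rather than a sum over all liars.

\begin{lemma}\label{lem:liar}
If $\bar r<\Delta/2$, then every liar $j$ satisfies $t_j\le r_j+2\bar r$.
\end{lemma}
\begin{proof}
Let $\sigma_j=(r_j+R-t_j)/2$, so that $0\le\sigma_j\le\min(r_j,R)$. Let $i$ be a liar with the smallest $\sigma_i$, and put $\sigma=\sigma_i$. Define $m_j=(d(\ell_i,y_j)-t_i+d_j)/2\ge0$. By Claim~\ref{cl:harm}, $\cost_i\ge t_i+\Delta$. Since $d(\ell_i,y_j)-t_i-\Delta=2m_j-(d_j+\Delta)$, this condition reads
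\begin{equation}\label{eq:half}
\sum_{j}\frac{m_j}{d_j+\Delta}\ge\frac n2 .
\end{equation}
We have $d(\ell_i,y_j)\le t_i+d_j$. By Claim~\ref{cl:harm}, also $d(\ell_i,y_j)\le r_i+r_j+t_j-d_j$. Hence
\[
m_j\le d_j\qquad\text{and}\qquad m_j\le\sigma+r_j-\sigma_j .
\]
If $j$ is a liar, then $r_j\ge\sigma_j\ge\sigma$, so $m_j\le r_j$ and
\[
\frac{m_j}{d_j+\Delta}\le\frac{m_j}{m_j+\Delta}\le\frac{r_j}{r_j+\Delta}\le\frac{r_j}{\sigma+\Delta}.
\]
If $j$ is not a liar, then $d_j+\sigma_j=t_j+\sigma_j=R+r_j-\sigma_j\ge R$, so
\[
\frac{m_j}{d_j+\Delta}\le\frac{m_j+\sigma_j}{d_j+\sigma_j+\Delta}\le\frac{\sigma+r_j}{R+\Delta}\le\frac{\sigma}{R+\Delta}+\frac{r_j}{\sigma+\Delta}.
\]
Substituting both bounds into~\eqref{eq:half} gives
\begin{equation}\label{eq:sigma}
\frac12\le\frac{\sigma}{R+\Delta}+\frac{\bar r}{\sigma+\Delta}.
\end{equation}
As $\bar r<\Delta/2$, it follows that $\frac{\sigma}{R+\Delta}>\frac{\sigma}{2(\sigma+\Delta)}$, and so $R+\Delta<2(\sigma+\Delta)$. Multiplying~\eqref{eq:sigma} by $2(R+\Delta)$ now gives $R+\Delta-2\sigma\le4\bar r$. Thus every liar $j$ has $t_j-r_j=R-2\sigma_j\le4\bar r-\Delta\le2\bar r$.
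\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harm}]
If $\bar r\ge\Delta/2$, then $\po$ is $(2/c)$-accurate, and the consistency bound of~\cite{CGI24} gives the ratio $4+2/c$.

Suppose $\bar r<\Delta/2$, and let $\lambda$ be the number of liars. Since $d_j\le t_j$, convexity shows that the total weight is at least $n/(a+\Delta)$. Each agent is therefore selected with probability at most $(1+1/c)/n$. By Lemma~\ref{lem:liar}, a liar has $d(y_j,o)\le r_j+t_j\le2r_j+2\bar r$. Using $2\bar r/c<a$, we obtain
\[
n\,\E[d(f,o)]\le(1+1/c)(2\opt+2\lambda\bar r)\le(4+2/c)\opt+\lambda a .
\]
Every liar $j$ also satisfies $a\le R+\bar r\le r_j+t_j+\bar r\le2r_j+3\bar r$. Hence $\lambda a\le5\opt$, and~\eqref{eq:basic} completes the proof.
\end{proof}

\subsection{Lower Bounds for Weighted Lotteries}

\begin{theorem}\label{thm:tight}
On the real line, as $n\to\infty$, the robustness of $\boost(c)$ is at least $2+2/c-o(1)$. For $c<1$, the robustness of $\harm(ca)$ is at least $1+2/c-o(1)$.
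\end{theorem}
\begin{proof}
Let $\po=0$. Place $n-1$ truthful agents at $1$, and one agent at $x\in(0,1/2)$ who reports $0$. In both mechanisms $w(0)/w(1)\to1+1/c$. So $p=\Pr[f=0]$ satisfies $(n-1)p\to1+1/c$. The agents at $1$ have cost $p\to0$, and the cost of the last agent tends to $1-x=\opt$. The ratio thus tends to $1+\frac{1+1/c}{1-x}$.

By Claims~\ref{cl:br}--\ref{cl:boost}, for large $n$ the profile is a PNE of \boost\ if $1-x>(1+c)x$, and of \harm\ if $1-x>x+c$. Let $x$ increase to $1/(2+c)$ and to $(1-c)/2$, respectively.
\end{proof}

\begin{theorem}\label{thm:weights}
Let $0<\eps\le1/4$ and $n\ge1+1/\eps$. A weighted lottery that is $(1+\eps)$-consistent in all metric spaces has robustness at least $3/(7\eps)$. This holds even if $w$ may depend on $n$ and $a$.
\end{theorem}
\begin{proof}
Let $\M$ consist of $\po$ and $n-1$ leaves, at distance $1$ from $\po$ and $2$ from each other. In both instances below, agent $n$ is at $\po$ and the others are at leaves. The instances therefore share the same $a$ and the same $K=w(0)/w(1)$.

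First put one agent at each leaf, so that $\po$ is optimal. Take a PNE and let $p=\Pr[f\ne\po]$. Consistency gives $p(n-2)\le\eps(n-1)$, so $p\le4\eps/3\le1/3$. By Claim~\ref{cl:br}, each agent reports her own location or $\po$. If some $i<n$ reports $\po$, then $\cost_i=1+p$, and Claim~\ref{cl:br} gives $Kp\ge1$. Otherwise $p=\frac{n-1}{n-1+K}$, so $K\ge2(n-1)$. In both cases $K\ge3/(4\eps)$.

Now put $n-1$ agents at the same leaf, so that $\opt=1$. Truthful reporting is a PNE by Claim~\ref{cl:br}. Its cost is at least $\frac{K(n-1)}{K+n-1}\ge(4\eps/3+\eps)^{-1}$.
\end{proof}

\subsection{Constant Robustness with One More Number}

To get past Theorem~\ref{thm:weights}, we let the agents bid on the probability of running \RD\ rather than opening $\po$. For reports $\y$, let
\[
P(\y)=\sum_i d(y_i,\po),\qquad Q(\y)=\frac1n\sum_{i,j}d(y_i,y_j),\qquad \Gamma(\y)=1-\frac{Q(\y)}{P(\y)},
\]
with $\Gamma=0$ if $P=0$. Here $P$ and $Q$ are the apparent costs of $\po$ and of \RD. Since $Q\le2P$, we have $|\Gamma|\le1$. A small side lottery rewards bids that agree with the sign of $\Gamma$.

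Fix $\eps\in(0,1]$, $\tau\in(0,1/2]$ and $n>1/\tau$. Put $k=\lceil\tau n\rceil$, $\kappa=1/(5n)$ and $B=\lceil12n(n+1)/(\kappa\eps^2)\rceil$. Note that $2\le k\le n-1$.

\begin{algorithm}[h]
\caption{$\ballot(\eps,\tau)$}
\KwData{Prediction $y_0=\po$, reports $y_i\in\M$ and bids $b_i\in\{0,\frac1B,\dots,1\}$}
Let $\mu$ be the $k$-th smallest bid\;
Let $e_i=b_i$ if $\Gamma(\y)<0$, and $e_i=1-b_i$ otherwise\;
\emph{Main lottery} (probability $1-\eps$): run \RD\ with probability $\mu$, and otherwise open $\po$\;
\emph{Side lottery} (probability $\eps$): draw $i\in[n]$ and $j\in\{0,\dots,n\}$ uniformly and independently. Open $y_j$ with probability $\psi_{ij}=\frac\kappa2|\Gamma(\y)|\,\bigl(e_i+\one[j\ne0,\ e_i>e_j]\bigr)$, and otherwise open $y_i$\;
\end{algorithm}

\begin{theorem}\label{thm:ballot}
In every metric space, $\ballot(\eps,\tau)$ has a PNE. Let $\rho=(1-\tau)/\tau$. Every profile that survives iterated deletion of strictly dominated messages, and so every PNE, satisfies
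\begin{enumerate}
\item[(a)] $\E[\SC(f)]\le(1+\eps)\gamma\cdot\opt$, if $\po$ is $\gamma$-accurate with $\gamma\le2-2\tau$;
\item[(b)] $\E[\SC(f)]\le(1+\eps)2\rho\cdot\opt$, for every $\po$.
\end{enumerate}
In particular, for $n\ge3$, $\ballot(\eps,1/2)$ is $(1+\eps)$-consistent and $(2+2\eps)$-robust.
\end{theorem}
\begin{proof}
\emph{Locations.} Fix all bids and a profile $\y$ with $y_i=\ell_i$. Let $\y'$ arise by moving $y_i$ a distance $\xi>0$, and let primes denote values at $\y'$. Then $|P-P'|\le\xi$ and $|Q-Q'|\le2\xi$. Hence
\[
P\,|\Gamma-\Gamma'|=|Q-Q'+(1-\Gamma')(P'-P)|\le4\xi .
\]
Each $\psi_{jl}$ is a $\kappa$-Lipschitz function of $\Gamma$, and any two of $y_0,\dots,y_n$ are within distance $P$. So the change in the probabilities saves agent $i$ at most $4\eps\kappa\xi$. Moving her own point then costs her at least $\eps(1-\kappa)\xi/n$, which is larger. Thus false locations are strictly dominated. From now on $y_i=\ell_i$ for all $i$, so $P=\SC(\po)$ and $Q\le2\opt$.

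\emph{Bids.} Suppose $\Gamma\ne0$, so that not all of $y_0,\dots,y_n$ coincide. When agent $i$ lowers her error $e_i$, every $\psi_{ij}$ falls, and no $\psi_{ji}$ with $j\ne i$ falls. Her cost in the side lottery therefore strictly decreases. If all errors are $0$, no single bid can move $\mu$. That profile is thus a PNE, also when $\Gamma=0$.

Now suppose $|\Gamma|\ge\eps/3$. Let $A$ be any set of agents whose bid equals $b_i$, and let $x=\sum_{j\in A}d_{ij}$. Lowering $e_i$ by $1/B$ raises $\psi_{ji}$ by $\kappa|\Gamma|/2$ for each $j\in A\setminus\{i\}$. So the side lottery saves agent $i$ strictly more than
\begin{equation}\label{eq:reward}
\frac{\eps\kappa|\Gamma|\,x}{2n(n+1)}\ge\frac{2x}{B}.
\end{equation}
We compare this with her loss in the main lottery. Let $q_i=\frac1n\sum_jd_{ij}$ be her cost under \RD. We will also use that, whatever the bids,
\begin{equation}\label{eq:anybids}
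\E[\SC(f)]\le(1+2\kappa\eps)\max(P,Q)\le(1+\eps/5)\max(P,Q).
\end{equation}
Indeed, the side lottery selects each agent with probability at most $(1+\kappa)/n$, and $y_0$ with probability at most $\kappa$.

\emph{Part (a).} If $\Gamma>-\eps/3$, then $Q\le(1+\eps/3)P$, and~\eqref{eq:anybids} suffices. Otherwise, let $b>0$ be the highest bid not yet deleted. We claim that $b-1/B$ strictly dominates $b$ for every agent $i$. This is clear against bids for which the change leaves $\mu$ fixed. If it moves $\mu$, then some set $A$ of $n-k+1$ agents bids $b$. Let $\nu=2|A|-n$, an integer larger than $(1-2\tau)n$. Since $t(A)\ge|A|t_i-x$,
\[
nq_i\le x+\sum_{j\notin A}(t_i+t_j)\le P+2x-\nu t_i .
\]
Also $P\le\gamma nq_i\le(n+\nu)q_i$. Hence $\nu(t_i-q_i)\le2x$. Her loss in the main lottery is then $(1-\eps)(t_i-q_i)/B\le2x/B$, and~\eqref{eq:reward} proves the claim. Only the bid $0$ survives, and the social cost is $(1-\eps)P+\eps Q\le(1+\eps)P$.

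\emph{Part (b).} If $P\le(2+\eps)\rho\cdot\opt$, then~\eqref{eq:anybids} suffices. Otherwise $\Gamma\ge\eps/(2+\eps)\ge\eps/3$. Let $b<1$ be the lowest bid not yet deleted, and let agent $i$ change $b$ to $b+1/B$. If this moves $\mu$, then some set $A$ of $k$ agents bids $b$. Since $kr_i\le x+r(A)$ and $\rho\ge\max(1,\frac{n-k}k)$,
\[
nq_i\le x+\sum_{j\notin A}(r_i+r_j)\le\frac nk\,x+\rho\cdot\opt .
\]
Also $P\le n(t_i+q_i)$. Hence $n(q_i-t_i)\le2nq_i-P\le2nx/k$, and her loss in the main lottery is again at most $2x/B$. Only the bid $1$ survives, and the social cost is $Q\le2\opt$.
\end{proof}

The constant $2$ cannot be improved for large $n$ by any mechanism whose equilibria open only true locations or $\po$. To see this, put the agents at the leaves of a star and put $\po$ far away. We note that the incentives in \ballot\ are small, and that the deletion argument relies on the agents knowing each other's locations.

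\section{Truthful Mechanisms}\label{sec:truthful}

\subsection{A Truthful Mechanism with Consistency 3/2}

Given three points, the \emph{Proportional Distance} rule opens each of them with probability proportional to the distance between the other two. If all three coincide, it opens that point. Meir~\cite{Meir19} proved that this rule is truthful for three agents in every metric space. Our mechanism \tri\ draws $i,j\in[n]$ uniformly and independently, and applies the rule to $y_i$, $y_j$ and $\po$.

\begin{theorem}\label{thm:tri}
In every metric space, \tri\ is truthful and has $\E[\SC(f)]\le\min\{\frac32\SC(\po),\,3\opt\}$.
\end{theorem}
\begin{proof}
For $i\ne j$, truthfulness is Meir's theorem. For $i=j$, the rule opens $y_i$.

For the first bound, let $g_{ij}=(t_i+t_j-d_{ij})/2$, which lies in $[0,\min(t_i,t_j)]$. Fix $i$ with $t_i>0$, and put $x=\frac1{nt_i}\sum_jg_{ij}$ and $\theta=\frac a{t_i+a}$. Then $\SC(\ell_i)-\SC(\po)=nt_i(1-2x)$. The probability $p_i$ of selecting agent $i$ satisfies
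\[
np_i=\frac1n\sum_j\frac{t_j}{t_i+t_j-g_{ij}}\le\frac1n\sum_j\Bigl(\frac{t_j}{t_i+t_j}+\frac{g_{ij}}{2t_i}\Bigr)\le\theta+\frac x2 .
\]
The first inequality uses $(t_i+t_j)(t_i+t_j-g_{ij})\ge2t_it_j$, and the second uses concavity. The contribution of $i$ to $\E[\SC(f)]-\SC(\po)$ is nonpositive if $x>1/2$. Otherwise it is at most
\[
t_i(1-2x)\bigl(\theta+\tfrac x2\bigr)\le t_i\bigl(\theta+x(1-2\theta)-x^2\bigr)\le t_i\bigl(\theta^2+\tfrac14\bigr)\le\frac{a+t_i}4 .
\]
Agents at $\po$ contribute nothing, so the total is at most $\SC(\po)/2$.

For the second bound, condition on $i$ and $j$. We claim that $\E[d(f,o)]\le r_i+r_j$. This is clear if $d_{ij}=0$. Otherwise, average the inequalities $R\le t_i+r_i$ and $R\le t_j+r_j$ with weights proportional to $r_i$ and $r_j$. Since $d_{ij}\le r_i+r_j$, this gives $d_{ij}R\le r_it_i+r_jt_j+d_{ij}(r_i+r_j)$. Therefore
\[
\E[d(f,o)]=\frac{t_jr_i+t_ir_j+d_{ij}R}{t_i+t_j+d_{ij}}\le r_i+r_j .
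\]
Averaging over $i,j$ and applying~\eqref{eq:basic} gives $3\opt$.
\end{proof}

\subsection{Near-Optimal Consistency Is Impossible}

As in Section~\ref{sec:prelim}, a mechanism here knows the space, $\po$ and the reports, but is not told $a$.

\begin{theorem}\label{thm:impossible}
There are a finite metric space $\M$, a point $\po\in\M$ and a constant $\eps_0>0$ with the following property. For every $n\ge20$, no truthful mechanism on $\M$ with prediction $\po$ is $(1+\eps_0)$-consistent and has finite robustness. The same holds in a compact continuous metric space.
\end{theorem}

A mechanism with finite robustness is \emph{unanimous}: if all agents report $z$, it opens $z$. We say that a mechanism has the \emph{veto property} if it opens $\po$ whenever at least one agent reports $\po$. The core of the proof is that, on our space, five agents cannot have truthfulness, unanimity and the veto property together. We then derive the veto property from consistency.

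We use the following standard fact (see~\cite{LSWZ10}). It is proved by changing the reports one at a time.

\begin{observation}\label{obs:group}
In a truthful mechanism, agents who share a location cannot gain by a joint misreport. In particular, merging a group of agents into one agent preserves truthfulness.
\end{observation}

\subsubsection{The Metric Space}

We make no attempt to optimize the constants. Let
\[
k=10^{22},\qquad h=\frac1{100k},\qquad J=199k,\qquad H=10^5k^2,\qquad\delta=\frac2H .
\]
Then $kh=0.01$, $Jh=1.99$ and $18\delta\le8h/J$. Let $Z$ be a set of $2^N$ \emph{alternatives}, where $N>3(J+1)/\delta$ is an integer. The space $\M$ consists of $\po$, the set $Z$, and the following points:
\begin{itemize}
\item three \emph{guards} $g_1,g_2,g_3$;
\item a set $C$ of \emph{voters}, with one point $c_v$ for each valuation $v:Z\to\{0,h,\dots,Jh\}$;
\item ten points $x_1,\dots,x_{10}$.
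\end{itemize}
The voters and the points $x_j$ are called \emph{far}. The distances between distinct points are
\[
\begin{array}{lll}
d(z,\po)=1,& d(z,z')=2,&\\[2pt]
d(g_i,\po)=16,& d(g_i,z)=15.03,& d(g_i,g_j)=24,\\[2pt]
d(c_v,\po)=d(c_v,g_i)=H,\quad& d(c_v,z)=H+0.99-v(z),\quad& d(c_v,c_{v'})=2,\\[2pt]
d(x_j,\po)=H+\frac1{12},& d(x_j,y)=H\text{ for all other }y,&
\end{array}
\]
where $z,z'\in Z$. The appendix checks the triangle inequality.

The \emph{gain} of an agent at $\ell$ from a facility at $y$ is $u_\ell(y)=d(\ell,\po)-d(\ell,y)$. We extend it linearly to lotteries. All gains vanish at $\po$. The other values are as follows.
\begin{center}
\begin{tabular}{lllll}
\toprule
 & at $z'\in Z$ & at a guard & at a voter & at $x_j$\\
\midrule
$u_z$ & $-1$ (but $1$ at $z$) & $-14.03$ & $\le2-H$ & $1-H$\\
$u_{g_i}$ & $0.97$ & $-8$ (but $16$ at $g_i$) & $16-H$ & $16-H$\\
$u_{c_v}$ & $v(z')-0.99$ & $0$ & $H-2$ (but $H$ at $c_v$) & $0$\\
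\bottomrule
\end{tabular}
\end{center}
An agent at $x_j$ gains $1/12$ from every point other than $\po$ and $x_j$.

The guards will force the mechanism to open far points very rarely. It can then still pay the voters by opening points of $C$, but it must pay all of them almost the same amount.

\subsubsection{Five Agents Cannot All Have a Veto}

\begin{lemma}\label{lem:veto}
No truthful and unanimous five-agent mechanism on $\M$ has the veto property.
\end{lemma}

Suppose that $f$ is such a mechanism. By truthfulness and the veto property, every truthful agent has a nonnegative gain. For valuations $v,v'$, consider the lottery
\[
\pi(v,v')=f(c_v,c_{v'},g_1,g_2,g_3).
\]
The average gain of the three guards is $0.97$ on $Z$, is $0$ on the guards, and is $16-H$ on the far points. Hence every such lottery $\pi$ satisfies $(H-16)\pi(C)\le0.97\pi(Z)$, and so
\begin{equation}\label{eq:budget}
H\,\pi(C)\le0.98\,\pi(Z).
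\end{equation}
Define
\[
L_v(\pi)=\sum_{z\in Z}(v(z)-0.99)\pi(z)+(H-2)\pi(C),\qquad W(v)=\max_{v',v''}L_v(\pi(v',v'')).
\]
The function $L_v$ is affine and nondecreasing in $v$. Thus $W$ is nondecreasing, and it is $1$-Lipschitz in the maximum norm. By~\eqref{eq:budget}, we have $L_v\le u_{c_v}\le L_v+\delta$ on all the lotteries $\pi(\cdot,\cdot)$. Therefore, for all $v,v',v''$,
\begin{equation}\label{eq:ic}
L_v(\pi(v,v'))\ge\max\{0,\,L_v(\pi(v'',v'))\}-\delta,
\end{equation}
and likewise for the second agent. Observation~\ref{obs:group} gives
\begin{equation}\label{eq:diag}
L_v(\pi(v,v))\ge W(v)-\delta .
\end{equation}

We first show that $W$ grows by an amount that does not depend on $|Z|$.

\begin{claim}\label{cl:ends}
If $\max_zv(z)\le0.01$, then $W(v)\le0$. If $\max_zv(z)=1.99$, then $W(v)\ge5\cdot10^{-5}-\delta$.
\end{claim}
\begin{proof}
The first statement follows from~\eqref{eq:budget}. For the second, let $v(z)=1.99$. The table of gains shows that, at every point of $\M$,
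\begin{align}
u_{g_j}+0.03&\ge0.8\,u_z+0.2\,(u_{g_i}+0.03)\qquad(i\ne j),\label{eq:p1}\\
u_{c_v}&\ge0.995\,u_z+0.005\,u_{g_3}.\label{eq:p2}
\end{align}
The close cases of~\eqref{eq:p1} are $z$, where equality holds, and $g_i$, where it reads $-7.97\ge-8.018$. The close cases of~\eqref{eq:p2} are $z$, where it reads $1\ge0.99985$, and the other alternatives, where it follows from $-0.99\ge-0.99015$.

Start with all five agents at $z$, where the outcome is $z$. Move the last three agents to $g_1,g_2,g_3$ in turn. Let $\pi_i$ be the outcome after $i$ moves, and let $V_i=u_{g_i}(\pi_i)+0.03$. The first agent stays at $z$, so $u_z(\pi_i)\ge0$. Each guard could have reported $z$. Hence $V_1\ge1$, and by~\eqref{eq:p1},
\[
V_{i+1}\ge u_{g_{i+1}}(\pi_i)+0.03\ge0.2\,V_i .
\]
So $u_{g_3}(\pi_3)\ge0.01$, and~\eqref{eq:p2} gives $u_{c_v}(\pi_3)\ge5\cdot10^{-5}$. Two agents at $c_v$ can obtain $\pi_3$ by both reporting $z$. By Observation~\ref{obs:group}, $u_{c_v}(\pi(v,v))\ge5\cdot10^{-5}$.
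\end{proof}

Next we use the size of $Z$ to find two sets of alternatives that substitute for each other.

\begin{claim}\label{cl:blocks}
There are disjoint nonempty sets $X,Y\subseteq Z$ such that the numbers $F_j=W(jh\one_{X\cup Y})$ satisfy
\[
\min\{W(jh\one_X),\,W(jh\one_Y)\}\ge F_j-\delta\qquad\text{for all }0\le j\le J .
\]
\end{claim}
\begin{proof}
For $A\subseteq Z$, let $\Psi(A)=\sum_{j=0}^JW(jh\one_A)$. By~\eqref{eq:ic}, Claim~\ref{cl:ends} and the Lipschitz property, $-\delta\le W\le2$. So $\Psi$ varies by at most $3(J+1)$. Start from $Z$ and split the current set into two equal halves. If passing to one of the halves lowers $\Psi$ by more than $\delta$, do so and repeat. This cannot happen $N$ times. When the process stops, the two halves $X,Y$ satisfy $\Psi(X),\Psi(Y)\ge\Psi(X\cup Y)-\delta$. As $W$ is nondecreasing, the same bound holds for each summand.
\end{proof}

When the two voters disagree about $X$ and $Y$, each can push the outcome toward her favorite set by pretending that the other set is worthless. Satisfying both of them forces the increments of $F$ to nearly double.

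\begin{claim}\label{cl:double}
For $1\le j\le J-2$,
\[
F_{j+1}-F_j\ge2(F_j-F_{j-1})-8F_j/j-18\delta .
\]
\end{claim}
\begin{proof}
Write $\langle s,s'\rangle$ for the valuation $s\one_X+s'\one_Y$. Let $s=jh$, and set
\[
v_1=\langle s,s+2h\rangle,\qquad v_2=\langle s+2h,s\rangle,\qquad v_0=\langle0,s\rangle .
\]
Let $\pi=\pi(v_0,v_2)$, $p=\pi(X)$ and $q=\pi(Y)$.

By~\eqref{eq:ic}, $L_{v_0}(\pi)\ge-\delta$. By definition, $L_{\langle s,s\rangle}(\pi)\le F_j$. These two values differ by $sp$, so
\begin{equation}\label{eq:p}
hp\le(F_j+\delta)/j .
\end{equation}
The second agent could report $v_0$, and $v_2\ge v_0$. So~\eqref{eq:ic}, \eqref{eq:diag} and Claim~\ref{cl:blocks} give
\[
L_{v_2}(\pi)\ge L_{v_0}(\pi(v_0,v_0))-\delta\ge F_j-3\delta .
\]
Subtracting $L_{\langle s-h,s-h\rangle}(\pi)\le F_{j-1}$, we get $3hp+hq\ge F_j-F_{j-1}-3\delta$. Together with~\eqref{eq:p}, this yields
\begin{align*}
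L_{v_1}(\pi)=L_{v_2}(\pi)+2hq-2hp
&\ge3F_j-2F_{j-1}-8hp-9\delta\\
&\ge3F_j-2F_{j-1}-8F_j/j-17\delta .
\end{align*}
Now let $\pi^*=\pi(v_1,v_2)$. The first agent could report $v_0$ and obtain $\pi$. Thus, by~\eqref{eq:ic},
\[
L_{v_1}(\pi^*)\ge3F_j-2F_{j-1}-8F_j/j-18\delta .
\]
Exchanging the two agents and the sets $X,Y$ gives the same bound on $L_{v_2}(\pi^*)$. The average of these two values is $L_{\langle s+h,s+h\rangle}(\pi^*)$, which is at most $F_{j+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:veto}]
Recall that $0\le F_j-F_{j-1}\le h$. Put $E_j=2F_j-F_{j+1}+3h$, so that $E_{j-1}\ge F_j+h$. Claim~\ref{cl:double} and the bound $18\delta\le8h/J$ give
\[
E_j-E_{j-1}\le\frac8j(F_j+h)\le\frac8jE_{j-1}\qquad(1\le j\le J-2).
\]
By Claim~\ref{cl:ends}, $E_k\le F_k+3h\le3h$. Hence
\[
F_J\le F_{J-1}+h\le E_{J-2}\le3h\prod_{j=k+1}^{J-2}\Bigl(1+\frac8j\Bigr)\le3h\Bigl(\frac Jk\Bigr)^8=3\cdot199^8\cdot10^{-24}<10^{-5}.
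\]
This contradicts the bound $F_J\ge5\cdot10^{-5}-\delta$ from Claim~\ref{cl:ends}.
\end{proof}

\subsubsection{From Consistency to Vetoes}

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Consider ten agents, arranged in five pairs. For each pair, define a \emph{test profile}: that pair is at $\po$, and every other agent $j$ is at $x_j$. For a truthful and unanimous ten-agent mechanism $f$, let $\eta(f)$ be the largest value of $\Pr[f\ne\po]$ over the five test profiles.

We claim that $\eta(f)>0$. An agent at $x_j$ strictly prefers every other point to $\po$. So if the outcome is surely $\po$ when she reports $x_j$, truthfulness forces it to be surely $\po$ for all her reports. Suppose $\eta(f)=0$, and change the reports in a test profile one at a time. We find that each pair can force $\po$, whatever the others report. Merging each pair into one agent then contradicts Lemma~\ref{lem:veto}.

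Since $\M$ is finite, the truthful and unanimous ten-agent mechanisms form a compact polytope, on which $\eta$ is continuous. Hence $\eta(f)\ge\eta_0$ for an absolute constant $\eta_0>0$.

Now take a truthful $n$-agent mechanism with finite robustness. Split the agents into ten groups of size $m$ or $m+1$, where $m=\lfloor n/10\rfloor\ge2$, and merge each group. In some test profile, the outcome differs from $\po$ with probability at least $\eta_0$. In that profile at least $2m$ agents are at $\po$, and at most $8(m+1)\le12m$ are elsewhere. Summing the gains, a point $y\ne\po$ that holds no agent satisfies
\[
\SC(y)-\SC(\po)\ge2m\,d(y,\po)-m\ge m .
\]
A point $x_j$ that holds a group satisfies
\[
\SC(x_j)-\SC(\po)\ge\bigl(2m-(m+1)\bigr)H-m\ge m .
\]
So $\po$ is optimal, and $\opt\le12m(H+1)$. The consistency is therefore at least $1+\frac{\eta_0}{12(H+1)}$. We take $\eps_0=\frac{\eta_0}{13(H+1)}$.

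For the continuous version, we use the extension $\overline\M$ from~\cite{CGI24}: the distributions on $\M$ with the earth mover's distance. It is compact, it contains $\M$ isometrically, and its line segments are shortest paths. For $\ell\in\M$ and $\alpha\in\overline\M$, we have $d(\ell,\alpha)=\E_{y\sim\alpha}[d(\ell,y)]$. Given a mechanism on $\overline\M$, restrict the reports to $\M$ and replace each outcome $\alpha$ by a sample from $\alpha$. For agents in $\M$, this preserves all costs and the value of $\opt$. It thus gives a truthful mechanism on $\M$ with the same guarantees.
\end{proof}

\section{Conclusions}\label{sec:concl}

Consistency $1+\eps$ in general metrics needs neither a continuous space nor an estimate of the scale. For weighted lotteries it costs robustness $\Theta(1/\eps)$. With one more number per agent it costs almost nothing over \RD. For truthful mechanisms that receive only the prediction, and for small $\eps$, it is incompatible with finite robustness.

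Three questions remain open. The best consistency of a truthful mechanism with finite robustness lies in $(1,3/2]$, and we have not determined it. Theorem~\ref{thm:impossible} does not cover truthful mechanisms that are also told the average distance $a$. Finally, we do not know whether the guarantee of \ballot\ can be achieved when agents report only locations and the facility must be a report or $\po$.

\begin{thebibliography}{99}\small

\bibitem{AM92} D.~Abreu and H.~Matsushima. Virtual implementation in iteratively undominated strategies: complete information. \emph{Econometrica} 60(5):993--1008, 1992.

\bibitem{AS91} D.~Abreu and A.~Sen. Virtual implementation in Nash equilibrium. \emph{Econometrica} 59(4):997--1021, 1991.

\bibitem{ABGOT22} P.~Agrawal, E.~Balkanski, V.~Gkatzelis, T.~Ou and X.~Tan. Learning-augmented mechanism design: leveraging predictions for facility location. \emph{EC}, 2022. arXiv:2204.01120.

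\bibitem{AFPT09} N.~Alon, M.~Feldman, A.~D. Procaccia and M.~Tennenholtz. Strategyproof approximation mechanisms for location on networks. arXiv:0907.2049, 2009.

\bibitem{BGS24} E.~Balkanski, V.~Gkatzelis and G.~Shahkarami. Randomized strategic facility location with predictions. \emph{NeurIPS}, 2024.

\bibitem{Bar26} Z.~Barak. Facility location mechanism design: breaking the deterministic barrier. arXiv:2605.24750, 2026.

\bibitem{CGI24} Q.~Chen, N.~Gravin and S.~Im. Strategic facility location via predictions. arXiv:2410.07497, 2024.

\bibitem{Gib77} A.~Gibbard. Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45(3):665--681, 1977.

\bibitem{GJ25} N.~Gravin and J.~Jia. Approximation guarantees of median mechanism in $\mathbb R^d$. \emph{STOC}, 2025.

\bibitem{GA26} Y.~Gruszecki and E.~Anshelevich. Strategic facility location with limited liars. arXiv:2604.16829, 2026.

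\bibitem{Hyl80} A.~Hylland. Strategy proofness of voting procedures with lotteries as outcomes and infinite sets of strategies. Manuscript, 1980.

\bibitem{LSWZ10} P.~Lu, X.~Sun, Y.~Wang and Z.~A. Zhu. Asymptotically optimal strategy-proof mechanisms for two-facility games. \emph{EC}, 2010.

\bibitem{Meir19} R.~Meir. Strategyproof facility location for three agents on a circle. \emph{SAGT}, 2019. arXiv:1902.08070.

\bibitem{NST12} K.~Nissim, R.~Smorodinsky and M.~Tennenholtz. Approximately optimal mechanism design via differential privacy. \emph{ITCS}, 2012.

\bibitem{PT13} A.~D. Procaccia and M.~Tennenholtz. Approximate mechanism design without money. \emph{ACM Transactions on Economics and Computation} 1(4), 2013.

\bibitem{RD26} K.~Rogowski and M.~Dziubi\'nski. Search and verification for strategyproof facility location on metric graphs. arXiv:2611.05092, 2026.

\bibitem{SV02} J.~Schummer and R.~V. Vohra. Strategy-proof location on a network. \emph{Journal of Economic Theory} 104(2):405--428, 2002.

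\end{thebibliography}

\appendix
\section{Missing Proofs}

\begin{claim}
The distances defined in Section~\ref{sec:truthful} satisfy the triangle inequality.
\end{claim}
\begin{proof}
A triangle with no far point has one of the side patterns
\[
(1,1,2),\quad(2,2,2),\quad(1,15.03,16),\quad(2,15.03,15.03),
\]
\[
(16,16,24),\quad(15.03,15.03,24),\quad(24,24,24),
\]
and each of these is valid.

In a triangle with exactly one far point, the two sides at that point lie in $[H-1,H+1]$, and the third side lies in $[1,24]$. If the other two points are both in $Z$, the long sides differ by at most $1.99$ and the third side is $2$. Otherwise the long sides differ by at most $1$.

In a triangle containing two voters, the side between them is $2$. The other two sides are at least $2$ and differ by at most $1.99$.

In every remaining triangle, all three sides lie in $[H-1,H+1]$.
\end{proof}

\end{document}
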